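\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\newcommand{\pt}{\mathbin{\hat{\otimes}}}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{On the complemented copies of $\ell_p$ in the tensor product of $C(K)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\ge2$ and all infinite compact Hausdorff spaces $K_1,\dots,K_n$, we find the exponents $1\le p<\infty$ for which $\ell_p$ is complemented in $C(K_1)\pt\cdots\pt C(K_n)$. With two factors only $p=1,2$ can occur, and every complemented subspace without the Dunford-Pettis property contains a complemented copy of $\ell_2$. With three factors the situation changes: $C[0,1]\pt C[0,1]\pt C[0,1]$ and $\ell_\infty\pt\ell_\infty\pt\ell_\infty$ contain a complemented copy of every $\ell_p$.
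\end{abstract}

\subjclass{46B28, 46B03, 47B07}
\keywords{Dunford-Pettis property, spaces of continuous functions, projective tensor product, complemented subspaces}
\maketitle

\section{Introduction}

Bombal and Villanueva \cite{BV} proved that a projective tensor product of two or more infinite dimensional $C(K)$ spaces has the Dunford-Pettis property (DPP) only when all the compact spaces are scattered. Gonz\'alez and Guti\'errez \cite{GG} carried the argument over to other Banach spaces. The strongest form of the theorem known to us is due to Cabello S\'anchez, P\'erez-Garc\'{\i}a and Villanueva \cite{CPV}: if one of the compact spaces is not scattered, the product contains a complemented copy of $\ell_2$.

Our aim is to decide whether $\ell_2$ accounts for the whole failure of the DPP. For two factors it does, in the sense of Corollary \ref{hilbert}. For three or more it does not: one non-scattered factor already produces a complemented $\ell_p$ for every $2\le p<\infty$, and two produce all $1\le p<\infty$. Theorem \ref{main} gives the exact set of exponents in every case. We also obtain the symmetric version, and the exact range of $r$ for which these spaces have the Dunford-Pettis property of order $r$. A different distinction between two and three factors, for the space $c_0$, was found in \cite{CGS}.

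A Banach space $X$ has the DPP if and only if $\phi_k(x_k)\to0$ for all weakly null sequences $(x_k)\subset X$ and $(\phi_k)\subset X^*$. A sequence $(x_k)$ is weakly $r$-summable if $(\phi(x_k))\in\ell_r$ for all $\phi\in X^*$; for a sequence in a dual space it is enough to test on the predual. Following \cite{CS}, $X$ has the DPP \emph{of order $r$} if weakly compact operators on $X$ send weakly $r$-summable sequences to norm null ones. We rely on the following standard facts (see \cite{AK,Di,DJT,Pi}).

\begin{itemize}
\item[(a)] (Grothendieck's inequality.) For every bounded bilinear form $\phi$ on $C(K)\times C(L)$ there are Radon probabilities $\mu,\nu$ with $|\phi(f,g)|\le K_G\|\phi\|\,\|f\|_{L_2(\mu)}\|g\|_{L_2(\nu)}$. Dually, a finite matrix of inner products $(\langle x_i,y_j\rangle)$ has norm at most $K_G\max|x_i|\max|y_j|$ in $\ell_\infty\pt\ell_\infty$.
\item[(b)] (Dieudonn\'e-Grothendieck.) Let $(m_k)$ be bounded in $M(L)=C(L)^*$ and let $(B_k)$ be disjoint Borel sets. If $(m_k)$ is weakly null, then $|m_k|(B_k)\to0$. If $\inf|m_k|(B_k)>0$, then along a subsequence there are disjointly supported $g_k\in B_{C(L)}$ with $\inf|m_k(g_k)|>0$.
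\item[(c)] (Subsequence splitting.) A bounded sequence in $L_1(\mu)$ has a subsequence $(u_k)$ such that $(u_k1_{A_k^c})$ is uniformly integrable for some disjoint sets $A_k$.
\item[(d)] If $(x_k)\subset X$ is weakly null and $(\phi_k)\subset X^*$ is weakly $1$-summable, then $\phi_k(x_k)\to0$. This is the Schur property of $\ell_1$.
\item[(e)] If $K_1,\dots,K_n$ are scattered, the dual of $C(K_1)\pt\cdots\pt C(K_n)$ is a Schur space \cite{Ry,BV}. A space whose dual is Schur has the DPP and does not contain $\ell_1$.
\item[(f)] $C(K)$ contains $c_0$ if $K$ is infinite, and contains every separable Banach space if $K$ is not scattered.
\end{itemize}

Scalars may be real or complex, and $K,L,K_i$ denote compact Hausdorff spaces. We identify functionals on a projective tensor product with multilinear forms. The symmetric product $\hat\otimes_{n,s}X$ is the range of the symmetrization projection on the $n$-fold product $\hat\otimes_nX$. We write $p'$ for the conjugate exponent of $p$, $|\cdot|$ for Euclidean norms and for cardinalities, and $a\lesssim b$ when $a\le Cb$ with $C$ depending only on the exponents involved. Finite sets carry the uniform probability.

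\section{The results}

We begin with the two obstructions. The first one says that, with two factors, any failure of the DPP is detected by weakly $2$-summable sequences.

\begin{prop}\label{two}
Let $V=C(K)\pt C(L)$, and let $(z_k)\subset V$ and $(\phi_k)\subset V^*$ be weakly null with $\inf|\phi_k(z_k)|>0$. After passing to a subsequence, there are weakly $2$-summable sequences $(z_k')\subset V$ and $(\phi'_k)\subset V^*$ such that
$$\inf|\phi_k(z_k')|>0\quad\text{and}\quad\inf|\phi_k'(z_k)|>0.$$
\end{prop}

\begin{proof}
By (a), each $\phi\in V^*$ has a unique separately weak$^*$ continuous extension to the biduals. This extension has the same norm and satisfies the same $L_2$ estimates, so we may evaluate $\phi$ on bounded Borel functions. For Borel sets $A,B$ we put $\phi^{A,B}(f,g)=\phi(1_Af,1_Bg)$.

Assume that $\|z_k\|\le1$, $\|\phi_k\|\le1/K_G$ and $|\phi_k(z_k)|\ge5\delta>0$. By (a) there are probabilities $\mu,\nu$ and probability densities $u_k\in L_1(\mu)$, $v_k\in L_1(\nu)$ with
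\begin{equation}\label{gr}
|\phi_k(f,g)|\le\|f\|_{L_2(u_k\mu)}\|g\|_{L_2(v_k\nu)}.
\end{equation}
Pass to a subsequence and choose disjoint sets $A_k\subset K$ for $(u_k)$, and disjoint sets $B_k\subset L$ for $(v_k)$, as in (c). Take $M$ so large that, with $A_k'=A_k^c\cap\{u_k\le M\}$ and $B_k'=B_k^c\cap\{v_k\le M\}$, the integrals of $u_k$ outside $A_k\cup A_k'$ and of $v_k$ outside $B_k\cup B_k'$ are at most $(\delta/4)^2$. By \eqref{gr},
\begin{equation}\label{four}
\big\|\phi_k-\phi_k^{A_k,B_k}-\phi_k^{A_k',B_k'}-\phi_k^{A_k',B_k}-\phi_k^{A_k,B_k'}\big\|\le\delta/2.
\end{equation}
Below, $E$ and $F$ stand for conditional expectations, with respect to $\mu$ and $\nu$, onto finite Borel partitions. They tend strongly to the identity of $L_2$ as the partitions are refined.

First, $\|\phi_k^{A_k,B_k}\|\to0$. Indeed, let $f_k,g_k$ be bounded by $1$. Averaging over signs gives $\sum_k|\phi(1_{A_k}f_k,1_{B_k}g_k)|\le\|\phi\|$ for all $\phi\in V^*$, and we can apply (d) in $X=V^*$.

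Second, $\phi_k^{A_k',B_k'}(z_k)\to0$. These forms have norm at most $M$ on $L_2(\mu)\pt L_2(\nu)$; let $\bar z_k$ be the image of $z_k$ in that space. For fixed $E$, the tensor $(E\otimes I)\bar z_k$ is a finite sum $\sum_P1_P\otimes g_{k,P}$ in which each $(g_{k,P})_k$ is weakly null in $C(L)$, hence norm null in $L_2(\nu)$. So $\|(E\otimes I)\bar z_k\|\to0$, and likewise $\|(I\otimes F)\bar z_k\|\to0$. Inside any subsequence we can therefore choose inductively indices $k_j$ and increasing partitions such that
$$\big\|\big((E_j-E_{j-1})\otimes(F_j-F_{j-1})\big)\bar z_{k_j}-\bar z_{k_j}\big\|\to0.$$
The forms $\chi_j(f,g)=\phi_{k_j}^{A'_{k_j},B'_{k_j}}\big((E_j-E_{j-1})f,(F_j-F_{j-1})g\big)$ satisfy $\sum_j|\chi_j(f,g)|\le M\|f\|_\infty\|g\|_\infty$ by orthogonality. By (d), $\chi_j(z_{k_j})\to0$, and the claim follows.

In view of \eqref{four}, after passing to a subsequence and exchanging $K$ and $L$ if necessary, we may assume that $\psi_k=\phi_k^{A_k',B_k}$ satisfies $|\psi_k(z_k)|\ge2\delta$.

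Then $\|\phi_k^{K,B_k}\|\ge2\delta$, so there are $f_k\in B_{C(K)}$ with $|\phi_k(f_k,\cdot)|(B_k)\ge\delta$. By (b), along a subsequence, there are disjointly supported $g_k\in B_{C(L)}$ with $\inf|\phi_k(f_k,g_k)|>0$. The sequence $z_k'=f_k\otimes g_k$ is weakly $2$-summable by (a).

It remains to find $\phi_k'$. For a fixed Borel set $P$, the measures $\phi_k(1_P,\cdot)$ are weakly null, so their variations on $B_k$ tend to $0$. Hence $\|\phi_k^{K,B_k}(E\,\cdot,\cdot)\|\to0$ for fixed $E$. By \eqref{gr} and the first claim, $\limsup\|\phi_k^{K,B_k}-\psi_k\|\le\delta/4$. Since $E$ is a contraction for the supremum norm,
$$\limsup_k\|\psi_k(E\,\cdot,\cdot)\|\le\delta/4.$$
On the other hand, $|\psi_k(f,g)|\le\sqrt M\|f\|_{L_2(\mu)}\|g\|_\infty$. Thus, for fixed $k$, the value of $\psi_k(E\,\cdot,\cdot)$ at $z_k$ tends to $\psi_k(z_k)$ as the partition is refined. So we can choose $k_j$ and increasing partitions such that
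$$\phi'_{k_j}(f,g)=\psi_{k_j}\big((E_j-E_{j-1})f,g\big)$$
satisfies $|\phi_{k_j}'(z_{k_j})|\ge\delta$. Finally, $\sum_j|\phi'_{k_j}(f,g)|^2\le M\|f\|_\infty^2\|g\|_\infty^2$ by orthogonality.
\end{proof}

\begin{corollary}\label{hilbert}
A complemented subspace $X$ of $C(K)\pt C(L)$ either has the DPP or contains a complemented copy of $\ell_2$.
\end{corollary}

\begin{proof}
Let $P$ be a projection onto $X$. Suppose that $(z_k)\subset X$ and $(\xi_k)\subset X^*$ are weakly null with $\inf|\xi_k(z_k)|>0$, and put $\phi_k=\xi_k\circ P$. Along a subsequence, Proposition \ref{two} gives a weakly $2$-summable sequence $x_k=Pz_k'$ with $\inf|\phi_k(x_k)|>0$. A second application, to $(x_k)$ and $(\phi_k)$, gives a weakly $2$-summable $(\phi_k')$ with $\inf|\phi_k'(x_k)|>0$. The operators $R:\ell_2\to X$, $Re_k=x_k$, and $T:X\to\ell_2$, $Tx=(\phi'_k(x))$, have a non-compact composition. The identity of $\ell_2$ factors through every non-compact operator on $\ell_2$, and hence through $X$.
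\end{proof}

The second obstruction holds for any number of factors.

\begin{lemma}\label{one}
Let $K_2,\dots,K_n$ be scattered and $1\le p<2$. Then $\ell_p$ is not complemented in $C(K_1)\pt\cdots\pt C(K_n)$.
\end{lemma}

\begin{proof}
Put $Y=C(K_2)\pt\cdots\pt C(K_n)$, let $T:C(K_1)\pt Y\to\ell_p$ be an operator, and let $\phi_k=T^*e_k$. It is enough to show that $\|\phi_k\|\to0$. Since $M(K_1)$ has cotype $2$,
$$\Big(\sum|b_k|^2\|\phi_k(\cdot,y)\|^2\Big)^{1/2}\lesssim\|T\|\,\|b\|_{p'}\|y\|$$
for all $y\in Y$ and all finitely supported $b$. So $Uy=(\phi_k(\cdot,y))_k$ defines an operator from $Y$ into $\ell_s(M(K_1))$, where $1/s=1/p-1/2>0$. This space is weakly sequentially complete and, by (e), $Y$ does not contain $\ell_1$. By Rosenthal's theorem $U$ is weakly compact. As $Y^*$ is Schur, $U^*$ is compact, and so is $U$. Hence the coordinates of $Uy$ tend to $0$ uniformly on $B_Y$.
\end{proof}

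We turn to the construction of complemented copies. It rests on systems of vectors in which every dyadic block spans a space of small dimension, while no subfamily is more concentrated than a dyadic block of the same size is forced to be. We obtain them by iterating a Gaussian dimension reduction of Johnson-Lindenstrauss type \cite{JL}.

We need two Gaussian estimates. Let $G$ be a standard Gaussian matrix with $D$ rows, $g$ a standard Gaussian vector, and $T$ a set in the ball of radius $R$. The inequality of Chevet and Gordon \cite{Go} states that
\begin{equation}\label{chevet}
\E\sup_{y\in T}|Gy|\le\sqrt D\,R+\E\sup_{y\in T}\langle g,y\rangle.
\end{equation}
(It is the Sudakov-Fernique comparison for $|y\otimes v-y'\otimes v'|^2\le|y-y'|^2+R^2|v-v'|^2$, where $v,v'$ are unit vectors.) Also, an $R$-Lipschitz function of $G$ exceeds its mean by more than $tR$ with probability at most $e^{-t^2/2}$; see \cite{LT}.

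\begin{lemma}\label{frame}
Let $0<\theta<1$. There is a constant $c_\theta$ such that, for every $d$, there are unit vectors $w_1,\dots,w_{2^d}$ in a real Euclidean space with the following properties.
\begin{itemize}
\item[(i)] $\dim\operatorname{span}\{w_i:i\in A\}\le c_\theta|A|^\theta$ for every dyadic block $A=\{h2^j+1,\dots,(h+1)2^j\}$.
\item[(ii)] $\sum_{i\in J}|\langle w_i,u\rangle|^2\le c_\theta|J|^{1-\theta}|u|^2$ for every set $J$ and every vector $u$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $D_d=\lceil\Lambda2^{\theta d}\rceil$, $t_d=\sqrt{2d+2}$ and $\delta_d=(1+t_d)/\sqrt{D_d}$, where $\Lambda\ge1$ is so large that $\sum_{d\ge1}\delta_d\le1/2$. The vectors will be the columns of a $D_d\times2^d$ matrix $B_d$. We start with any unit column $B_0$, and write
$$N_d(l)=\max\{|B_dx|:|x|\le1,\ |\operatorname{supp}x|\le l\}.$$

Given $B_{d-1}$, let $M$ be the block diagonal matrix $B_{d-1}\oplus B_{d-1}$, and let $G$ be a standard Gaussian $D_d\times2D_{d-1}$ matrix. For $l\le2^d$, the set $T_l=\{Mx:|x|\le1,\ |\operatorname{supp}x|\le l\}$ lies in the ball of radius $N_{d-1}(l)$. The coordinates $\gamma_i$ of $M^{\mathsf T}g$ are standard normal, and
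$$Z:=\Big(\sup_{y\in T_l}\langle g,y\rangle\Big)^2=\max_{|J|=l}\sum_{i\in J}\gamma_i^2.$$
By convexity $e^{Z/4l}\le l^{-1}\sum_{i\le2^d}e^{\gamma_i^2/4}$. Since $\E e^{\gamma_i^2/4}=\sqrt2$, Jensen's inequality gives
$$\E\sqrt Z\le W_d(l):=2\sqrt{l\log(2^{d+1}/l)}.$$
We use \eqref{chevet}, concentration, and the bound $\E|Gv|\ge\sqrt{D_d}-1$ for unit vectors $v$. They show that each of the $2^{d+1}$ inequalities
\begin{align*}
\sup_{y\in T_l}|Gy|&\le(\sqrt{D_d}+t_d)N_{d-1}(l)+W_d(l)&&(1\le l\le2^d),\\
|Gv|&\ge\sqrt{D_d}-1-t_d&&(v\text{ a column of }M)
\end{align*}
fails with probability at most $e^{-d-1}$. Fix $G$ satisfying all of them, and let $B_d$ be $GM$ with its columns normalized. If we set $W_d(l)=W_d(2^d)$ for $l>2^d$, then for every $l\ge1$
$$N_d(l)\le\frac{1+\delta_d}{1-\delta_d}\Big(N_{d-1}(l)+2^{-\theta d/2}W_d(l)\Big).$$
The product of the fractions is less than $4$ and $N_0(l)=1$. Therefore
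$$N_d(l)\lesssim1+\sum_{2^j\le l}2^{(1-\theta)j/2}+\sum_{2^j>l}2^{-\theta j/2}\sqrt{l\log(2^{j+1}/l)}\lesssim l^{(1-\theta)/2}.$$
Passing to adjoints we get (ii). The columns of $B_d$ in a dyadic block of length $2^j$ are multiples of the images of the columns of $B_j$ under a single linear map. So they span at most $D_j$ dimensions, which is (i).
\end{proof}

Property (ii) holds for complex $u$ as well, by separating real and imaginary parts. The next lemma is where the third factor comes in.

\begin{lemma}\label{block}
Let $1<q<2$ and $k\ge1$. There are finite sets $\Omega$ and $S$, partitions $\mathcal P_1,\dots,\mathcal P_k$ of $\Omega$, with $\mathcal P_j$ made of $2^j$ sets of equal size, a tensor $y\in\ell_\infty(\Omega)\pt\ell_\infty(S)\pt\ell_\infty(S)$, and a bilinear map $\beta:L_2(S)\times L_2(S)\to L_1(\Omega)$ such that, with constants independent of $k$:
\begin{itemize}
\item[(i)] $\|1_Ay\|\lesssim2^{-j/q}$ for all $A\in\mathcal P_j$, where $1_A$ acts on the first variable;
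\item[(ii)] $\mathbb P(|\beta(g,h)|>\lambda)\lesssim\lambda^{-q}$ whenever $\|g\|_2,\|h\|_2\le1$ and $\lambda>0$;
\item[(iii)] the form $(f,g,h)\mapsto\E\,f\beta(g,h)$ takes the value $1$ at $y$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma \ref{frame} with $\theta=1/q$ and a large $d>k$, obtaining vectors $w_i\in\mathbb R^D$. Put $N=2^d$, $\Omega=\{1,\dots,N\}$ and $S=\{-1,1\}^D$. Let $\mathcal P_j$ consist of the dyadic blocks of length $2^{d-j}$. For such a block $A$, let $P_A$ be the orthogonal projection onto $\operatorname{span}\{w_i:i\in A\}$.

On $S$, the function $|P_As|^2$ has mean $\operatorname{rank}P_A\le c_\theta|A|^\theta$ and variance at most $2\operatorname{rank}P_A$. There are fewer than $2^{k+1}$ blocks to consider, each of length at least $2^{d-k}$. By Chebyshev's inequality, for $d$ large the set
$$S_0=\{s\in S:|P_As|^2\le2c_\theta|A|^\theta\text{ for all }A\in\mathcal P_1\cup\dots\cup\mathcal P_k\}$$
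has probability at least $11/12$. Put $\kappa(i,s)=1_{S_0}(s)\langle w_i,s\rangle$ and $\hat g=\E_s\,g(s)s$, so that $|\hat g|\le\|g\|_2$. Define
$$y(i,s,t)=N^{-\theta}\kappa(i,s)\kappa(i,t),\qquad\beta(g,h)(i)=N^\theta\langle w_i,\hat g\rangle\langle w_i,\hat h\rangle,$$
with the inner product extended bilinearly in the complex case.

For $i\in A$ we have $\kappa(i,s)=\langle w_i,1_{S_0}(s)P_As\rangle$. By (a), $\|1_A\kappa\|\lesssim|A|^{\theta/2}$ in $\ell_\infty(\Omega)\pt\ell_\infty(S)$. If $1_A\kappa=\sum_af_a\otimes g_a$, then $1_Ay=N^{-\theta}\sum_{a,b}f_af_b\otimes g_a\otimes g_b$. Hence $\|1_Ay\|\lesssim(|A|/N)^\theta$, which is (i).

Let $\|g\|_2\le1$ and $J=\{i:N^\theta|\langle w_i,\hat g\rangle|^2>\lambda\}$. Lemma \ref{frame}(ii) gives $|J|\lambda N^{-\theta}\le c_\theta|J|^{1-\theta}$, that is, $|J|/N\le(c_\theta/\lambda)^q$. The same holds for $h$, and (ii) follows.

Finally, $\E_s\langle w_i,s\rangle^4\le3$, so Cauchy-Schwarz gives $\E_s1_{S_0}(s)\langle w_i,s\rangle^2\ge1-\sqrt{3/12}=1/2$. The value of the form at $y$ is $\E_i\big(\E_s1_{S_0}(s)\langle w_i,s\rangle^2\big)^2\ge1/4$. Dividing $y$ by this number we get (iii).
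\end{proof}

Let us call tensors $u_k$ of continuous functions \emph{disjoint} in a given variable if there are pairwise disjoint clopen sets $U_k$ such that multiplication by $1_{U_k}$ in that variable leaves $u_k$ unchanged.

\begin{lemma}\label{disjoint}
Let $u_1,\dots,u_N$ lie in the unit ball of $Z_1\pt Z_2\pt Z_3$, where each $Z_i$ is $c_0$ or a $C(K)$ space. If they are disjoint in all three variables, then $\|\sum u_k\|\le1$. If they are disjoint in the first and third, then $\|\sum b_ku_k\|\le K_G\|b\|_2$ for all scalars $b_k$.
\end{lemma}

\begin{proof}
By convexity in each $u_k$ separately, we may assume that $u_k=f_k\otimes g_k\otimes h_k$, with factors of norm at most $1$ supported in the corresponding clopen sets. Let $\sigma_k,\tau_k$ be independent random signs. The first assertion follows from
$$\sum u_k=\E\Big(\sum\sigma_k\tau_kf_k\Big)\otimes\Big(\sum\sigma_kg_k\Big)\otimes\Big(\sum\tau_kh_k\Big).$$
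For the second, let $\psi$ be a trilinear form of norm $1$. The bilinear form
$$(a,g)\mapsto\sum a_k\psi(f_k,g,h_k)=\E\,\psi\Big(\sum a_k\sigma_kf_k,\,g,\sum\sigma_kh_k\Big)$$
has norm at most $1$ on $\ell_\infty^N\times Z_2$. By (a), $\sum|\psi(u_k)|^2\le K_G^2$.
\end{proof}

From now on $\Delta$ and $\Delta'$ denote countably infinite products of finite sets with at least two points, endowed with the product probability. We put $\tilde Z=L_\infty(\Delta)$ if $Z=C(\Delta)$, and $\tilde Z=\ell_\infty$ if $Z=c_0$. In both cases $\tilde Z$ is injective and contains $Z$. The case $p=2$ of the next proposition is the phenomenon found in \cite{CPV}, and the case $p=1$ is elementary; we include both for completeness. Placing vectors on sets of small measure is an idea suggested by Talagrand's example \cite{Ta}.

\begin{prop}\label{model}
Let $1\le p<\infty$. For suitable $\Delta$ and $\Delta'$, let $(Z_1,\dots,Z_n)$ be
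$$\begin{array}{llll}
(C(\Delta),C(\Delta))&\text{if }p=1,\qquad&(C(\Delta),C(\Delta'),c_0)&\text{if }1<p<2,\\
(C(\Delta),c_0)&\text{if }p=2,&(C(\Delta),c_0,c_0)&\text{if }p>2.
\end{array}$$
Then the identity of $\ell_p$ factors through the canonical map $\iota:Z_1\pt\cdots\pt Z_n\to\tilde Z_1\pt\cdots\pt\tilde Z_n$.
\end{prop}

\begin{proof}
We must find tensors $z_k$ with $\|\sum a_kz_k\|\lesssim\|a\|_p$, and forms $\phi_k$ on the larger spaces which define a bounded multilinear map into $\ell_p$, such that $\phi_k(z_l)=\delta_{kl}$.

For $p=1,2$, let $\eps_k$ be the coordinates of $\Delta=\{-1,1\}^{\mathbb N}$. If $p=1$, take $z_k=\eps_k\otimes\eps_k$ and $\phi_k(f,g)=\E(f\eps_k)\E(g\eps_k)$. If $p=2$, take $z_k=\eps_k\otimes e_k$ and $\phi_k(f,g)=\E(f\eps_k)g(k)$. The estimates follow from Bessel's inequality and (a).

In the other cases, define $1<q<2$ by $q'=p$ if $p>2$, and by $1/q'=1/p-1/2$ if $p<2$. Let $\Omega_k,S_k,\mathcal P_{k,j},y_k,\beta_k$ be given by Lemma \ref{block}. Put $\Delta=\prod_k(\Omega_k\times\{-1,1\})$, with coordinates $(\omega_k,\eps_k)$. We regard $c_0$ and $\ell_\infty$ as spaces of functions on the disjoint union of the sets $S_k$. Two observations will serve for both cases.

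The first is that, if $\|f\|_{L_\infty(\Delta)}\le1$ and $g_k,h_k$ lie in the unit ball of $L_2(S_k)$, then
\begin{equation}\label{upper}
\Big\|\Big(\E\big[f\eps_k\,\beta_k(g_k,h_k)(\omega_k)\big]\Big)_k\Big\|_{q'}\lesssim1.
\end{equation}
To see it, take a finitely supported $b$ with $\|b\|_q=1$, and put $\zeta_k=b_k\beta_k(g_k,h_k)(\omega_k)$. Then $\mathbb P(|\zeta_k|>\lambda)\lesssim|b_k|^q\lambda^{-q}$. Since $1<q<2$, integration gives
$$\E|\zeta_k|1_{\{|\zeta_k|>1\}}\lesssim|b_k|^q,\qquad\E|\zeta_k|^21_{\{|\zeta_k|\le1\}}\lesssim|b_k|^q.$$
The functions $\eps_k\zeta_k1_{\{|\zeta_k|\le1\}}$ are orthogonal. Hence $\|\sum\eps_k\zeta_k\|_{L_1}\lesssim1$, and \eqref{upper} follows by duality.

For the second, let $\alpha_1,\dots,\alpha_N$ be scalars with $\sum|\alpha_k|^{q'}\le1/2$. Let $j_k$ be the largest $j\in\{1,\dots,k\}$ with $2^{-j}\ge|\alpha_k|^{q'}$, and put $\rho_k=2^{-j_k}$. Then $\rho_k\le1/2$ and $\rho_k\le2|\alpha_k|^{q'}+2^{-k}$, so $\sum\rho_k\le2$. Choose $A_k\in\mathcal P_{k,j_k}$ uniformly and independently at random, and consider the clopen subsets of $\Delta$
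$$U_k=\{\omega_k\in A_k\text{ and }\omega_l\notin A_l\text{ for all }l<k\}.$$
They are pairwise disjoint. Every fixed point of $\Delta$ belongs to $U_k$ with the same probability
$$\pi_k=\rho_k\prod_{l<k}(1-\rho_l)\ge\rho_k4^{-\sum\rho_l}\ge\rho_k/16.$$
By Lemma \ref{block}(i), for every choice of the sets $A_k$,
\begin{equation}\label{cost}
|\alpha_k|\pi_k^{-1}\|1_{A_k}y_k\|\lesssim\rho_k^{1/q'}\rho_k^{-1}\rho_k^{1/q}=1.
\end{equation}

Suppose now that $p>2$. Let $z_k\in C(\Delta)\pt c_0\pt c_0$ be equal to $\eps_ky_k(\omega_k,s,t)$ for $s,t\in S_k$, and to $0$ elsewhere. Put
$$\phi_k(f,g,h)=\E\big[f\eps_k\,\beta_k(g|_{S_k},h|_{S_k})(\omega_k)\big].$$
Then $\phi_k(z_l)=\delta_{kl}$ by Lemma \ref{block}(iii), and the map into $\ell_p$ is bounded by \eqref{upper}. For $\alpha$ as above, put $u_k=\alpha_k\pi_k^{-1}1_{U_k}z_k$. The tensor $1_{U_k}z_k$ is the image of $1_{A_k}y_k$ under a tensor product of contractions, so $\|u_k\|\lesssim1$ by \eqref{cost}. The $u_k$ are disjoint in all three variables, and $\sum\alpha_kz_k$ is the average of $\sum u_k$ over the choices of the $A_k$. By Lemma \ref{disjoint}, $\|\sum\alpha_kz_k\|\lesssim1$, as required.

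Suppose finally that $1<p<2$. Put $\Delta'=\prod_k(S_k\times\{-1,1\})$, with coordinates $(s_k,\eta_k)$. Let $z_k\in C(\Delta)\pt C(\Delta')\pt c_0$ be equal to $\eps_k\eta_ky_k(\omega_k,s_k,t)$ for $t\in S_k$, and to $0$ elsewhere. For $g\in L_\infty(\Delta')$, define $g_k\in L_2(S_k)$ by $g_k(s_k)=\E(g\eta_k\mid s_k)$. The functions $\eta_kg_k(s_k)$ are the projections of $g$ onto mutually orthogonal subspaces, so $\sum\|g_k\|_2^2\le\|g\|_\infty^2$. Put
$$\phi_k(f,g,h)=\E\big[f\eps_k\,\beta_k(g_k,h|_{S_k})(\omega_k)\big].$$
Again $\phi_k(z_l)=\delta_{kl}$. Applying \eqref{upper} to $g_k/\|g_k\|_2$ and using H\"older's inequality, we see that the map into $\ell_p$ is bounded. Any finitely supported $a\in B_{\ell_p}$ can be written as $a_k=\alpha_kb_k$ with $\sum|\alpha_k|^{q'}\le1/2$ and $\|b\|_2\le2$. The tensors $u_k=\alpha_k\pi_k^{-1}1_{U_k}z_k$ are bounded as before, and they are disjoint in the first and third variables. Since $\sum a_kz_k$ is the average of $\sum b_ku_k$, Lemma \ref{disjoint} gives $\|\sum a_kz_k\|\lesssim1$.
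\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $n\ge2$, let $K_1,\dots,K_n$ be infinite compact Hausdorff spaces, and let $m$ be the number of indices $i$ for which $K_i$ is not scattered. The set of all $p\in[1,\infty)$ such that $C(K_1)\pt\cdots\pt C(K_n)$ contains a complemented copy of $\ell_p$ is given by the following table.
$$\begin{array}{c|ccc}
&m=0&m=1&m\ge2\\\hline
n=2&\emptyset&\{2\}&\{1,2\}\\
n\ge3&\emptyset&[2,\infty)&[1,\infty)
\end{array}$$
\end{theorem}

\begin{proof}
Lemma \ref{one} excludes $p<2$ when $m\le1$. If $m=0$, the space has the DPP by (e), which excludes all $p>1$. If $n=2$ and $p>1$, a complemented copy of $\ell_p$ fails the DPP. It then contains $\ell_2$ by Corollary \ref{hilbert}, so $p=2$.

Conversely, let $p$ be in the set listed. The product of some of the factors is complemented in the whole product. So we may reorder the factors and discard the superfluous ones, and assume by (f) that there are embeddings $J_i:Z_i\to C(K_i)$, where the $Z_i$ are those of Proposition \ref{model}. By injectivity there are operators $Q_i:C(K_i)\to\tilde Z_i$ such that $Q_iJ_i$ is the inclusion. Then
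$$\iota=(Q_1\otimes\cdots\otimes Q_n)(J_1\otimes\cdots\otimes J_n),$$
and the identity of $\ell_p$ factors through $C(K_1)\pt\cdots\pt C(K_n)$.
\end{proof}

\begin{remark}
The tensors $z_1,\dots,z_N$ of Proposition \ref{model} lie in a product of finite dimensional $\ell_\infty$ spaces, each $1$-complemented in the corresponding $Z_i$. Hence, for each $1\le p<\infty$, the spaces $\ell_p^N$ are uniformly complemented in $c_0\pt c_0\pt c_0$, although this space has the DPP.
\end{remark}

We can also measure exactly how much of the DPP survives.

\begin{corollary}
With the notation of Theorem \ref{main}, let $1<r<\infty$. Then $C(K_1)\pt\cdots\pt C(K_n)$ has the DPP of order $r$ if and only if $m=0$, or $n=2$ and $r<2$.
\end{corollary}

\begin{proof}
The case $m=0$ follows from (e). Let $n=2$ and $r<2$. Suppose that $U$ is weakly compact, $(z_k)$ is weakly $r$-summable and $\inf\|Uz_k\|>0$. Choose norm one functionals $\xi_k$ norming $Uz_k$. Subtracting the weak limit from a subsequence of $(U^*\xi_k)$, we get a weakly null $(\phi_k)$ with $\inf|\phi_k(z_k)|>0$. Proposition \ref{two} then yields an operator from $\ell_{r'}$ to $\ell_2$ with matrix $(\phi_k'(z_l))$, which is not compact. As $r'>2$, this contradicts Pitt's theorem.

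In all the remaining cases $\ell_p$ is complemented for $p=\max(2,r')$. The projection onto it is weakly compact and its basis is weakly $r$-summable.
\end{proof}

The same classification holds for symmetric products.

\begin{theorem}\label{sym}
Let $K$ be an infinite compact Hausdorff space, $n\ge2$ and $1\le p<\infty$. Then $\hat\otimes_{n,s}C(K)$ contains a complemented copy of $\ell_p$ if and only if $K$ is not scattered and either $n\ge3$ or $p\in\{1,2\}$.
\end{theorem}

\begin{proof}
Necessity follows from Theorem \ref{main}, because $\hat\otimes_{n,s}C(K)$ is complemented in $\hat\otimes_nC(K)$. For sufficiency, take the spaces of Proposition \ref{model}, and complete the list to length $n$ with one dimensional spaces $Z_i=\tilde Z_i$. By (f), $Z_1\oplus\cdots\oplus Z_n$ embeds in $C(K)$; let $J_i$ be the restriction of the embedding to $Z_i$. Extend the coordinate projections to operators $Q_i:C(K)\to\tilde Z_i$, so that $Q_iJ_l=0$ for $i\ne l$. If $\Sigma$ is the symmetrization projection, then
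$$\iota=n!\,(Q_1\otimes\cdots\otimes Q_n)\,\Sigma\,(J_1\otimes\cdots\otimes J_n).$$
So the identity of $\ell_p$ factors through the range of $\Sigma$.
\end{proof}

In the sufficiency parts of Theorems \ref{main} and \ref{sym}, the only property of the factors that was used is (f). Those proofs therefore give the following.

\begin{theorem}
Let $X_1,X_2,X_3$ be Banach spaces containing $c_0$.
\begin{itemize}
\item[(i)] If $X_1$ contains $C[0,1]$, then $\ell_p$ is complemented in $X_1\pt X_2\pt X_3$ for every $2\le p<\infty$.
\item[(ii)] If $X_1$ and $X_2$ both contain $C[0,1]$, this holds for every $1\le p<\infty$.
\item[(iii)] If $X$ contains $C[0,1]$ and $n\ge3$, then $\ell_p$ is complemented in $\hat\otimes_{n,s}X$ for every $1\le p<\infty$.
\end{itemize}
\end{theorem}

The disc algebra, $H^\infty$ and $\mathcal L(\ell_2)$ are examples of spaces, not isomorphic to $C(K)$ spaces, to which all three statements apply.

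\end{document}
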